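# Fractional hypocoercivity with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the kinetic Fokker–Planck equation without confinement, with a fat-tailed local equilibrium and a uniformly elliptic diffusion matrix which is only measurable in time, position and velocity. We prove a De Giorgi–Nash theorem which is uniform in the fractional diffusion limit. In dimension $d\ge2$ we find the optimal exponent of decay. It is that of the diffusion limit in the whole fractional regime, but it is strictly smaller when the tail index lies between $2d$ and $4d$. Off-diagonal bounds of stable type fail. Finally, in the fractional regime, every integrable solution in a periodic or stationary ergodic isotropic medium approaches a fractional heat kernel.

*Mathematics Subject Classification (2020):* 35Q84; 35B65; 35B40; 35B27; 82C40.

## 1. Introduction and main results

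Let $d\ge1$ and $\gamma>0$. Our subject is the large scale behaviour of the equation
$$\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot\big(F\,A\,\nabla_v(f/F)\big),\qquad f(0,\cdot,\cdot)=f^{\rm in},\tag{1}$$
on $\mathbb R^d\times\mathbb R^d$. The local equilibrium is the probability density $F(v)=c_\gamma\langle v\rangle^{-d-\gamma}$, with $\langle v\rangle=\sqrt{1+|v|^2}$, and we set $d\mu=F^{-1}dv$. Our only standing assumption is

**(H)** $A=A(t,x,v)$ is a measurable symmetric matrix with eigenvalues in $[1/\Lambda,\Lambda]$.

Unless otherwise stated, constants depend only on $d$, $\gamma$ and $\Lambda$, including those implicit in $\lesssim$.

For $A=\mathrm{Id}$, Bouin, Dolbeault and Lafleche [1] obtained decay rates in $L^2(dx\,d\mu)$ by a Fourier analysis in $x$. Their guiding principle is that the diffusion limit, fractional if $\gamma<4$, sets the rate through a Nash inequality. Nash [20] introduced his inequality to prove continuity for equations with measurable coefficients. We ask how much of that theory holds for (1), and whether the principle survives.

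Define
$$\alpha:=\min\Big\{\frac{\gamma+2}3,2\Big\},\qquad \tau(R):=\begin{cases}R^\alpha&\text{if }\gamma\ne4,\\ R^2/(1+\log R)&\text{if }\gamma=4,\end{cases}$$
for $R\ge1$, and let $\mathsf R(t)$ be the inverse function of $\tau$. Thus $\mathsf R(t)=t^{1/\alpha}$ if $\gamma\neq4$. Let
$$\mathcal B_R:=B_R\times B_{R^{1/3}}\subset\mathbb R^d_x\times\mathbb R^d_v,\qquad Q_R:=(-\tau(R),0]\times\mathcal B_R.$$

**Theorem 1.** *There are $\theta>0$ and $C>0$ such that, for $1\le r\le R$, every bounded solution of the equation in (1) on $Q_R$ satisfies*
$$\operatorname*{osc}_{Q_r}\frac fF\le C\Big(\frac rR\Big)^\theta\operatorname*{osc}_{Q_R}\frac fF.$$

In particular, an ancient solution with $f/F$ bounded is a multiple of $F$. For $\gamma<4$, replace $\partial_t+v\cdot\nabla_x$ by $\varepsilon^\alpha\partial_t+\varepsilon\,v\cdot\nabla_x$. Theorem 1 then gives, for $h=f/F$, the interior estimate
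$$|h(t,x,v)-h(t',x',v')|\le C\big(|t-t'|^{1/\alpha}+|x-x'|+\varepsilon\langle v\rangle^3+\varepsilon\langle v'\rangle^3\big)^\theta\|h\|_\infty,\tag{2}$$
with $C$ independent of $\varepsilon$, however $A$ depends on $\varepsilon$.

The decay rate is expressed in terms of
$$\mathcal E(t):=\mathsf R(t)^{-d}+t^{-|3d-\gamma|/2}(\log t)^{3d+\gamma}.$$

**Theorem 2.** *(i) If $f^{\rm in}\in L^1$ vanishes for $|v|>V_0$, then for $t\ge4$*
$$\|f(t)\|^2_{L^2(dx\,d\mu)}\le C\,\mathcal E(t)\,\|f^{\rm in}\|_{L^1}^2,\qquad\sup_{x\in\mathbb R^d,\ |v|\le V_0}|f(t,x,v)|\le C\,\mathcal E(t)\,\|f^{\rm in}\|_{L^1},$$
*where $C$ also depends on $V_0$. If $A=a(t,x)\,\mathrm{Id}$, one can replace $\mathcal E(t)$ by $\mathsf R(t)^{-d}$.*

*(ii) Let $d\ge2$ and $\epsilon>0$. There are $\Lambda$, a coefficient $A=a(t,x,v)\,\mathrm{Id}$ satisfying (H), a bounded and compactly supported $f^{\rm in}\ge0$, and $c>0$, such that*
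$$\forall\,t\ge1,\qquad\|f(t)\|^2_{L^2(dx\,d\mu)}\ge c\,t^{-|3d-\gamma|/2-\epsilon}.$$
*If $\gamma\le3d$, then moreover $\iint_{|x|\ge c\,t^{3/2}}f(t)\,dx\,dv\ge c\,t^{-\epsilon}$ along a sequence $t\to\infty$.*

**Theorem 3.** *There are $c,C,t_0>0$ such that the following holds for $0\le f^{\rm in}\in L^1$ and $t\ge t_0$.*

*(i) On $\mathcal B_{c\mathsf R(t)}$, we have $f(t,x,v)\ge c\,\mathsf R(t)^{-d}F(v)\iint_{\mathcal B_{c\mathsf R(t)}}f^{\rm in}$.*

*(ii) If $f^{\rm in}$ is supported in $\mathcal B_{\mathsf R(t)}$ and $K\ge2$, the mass of $f(t)$ outside $\mathcal B_{K\mathsf R(t)}$ is at most $CK^{-\theta}\|f^{\rm in}\|_{L^1}$.*

By Theorems 2 and 3(i), in dimension $d\ge2$ the supremum of the decay exponents of $\|f(t)\|^2_{L^2(dx\,d\mu)}$ which are valid for all uniformly elliptic $A$ is
$$\min\Big\{\frac d\alpha,\ \frac{|3d-\gamma|}2\Big\}.$$
It differs from the exponent of the diffusion limit exactly when $2d<\gamma<4d$, and it vanishes at $\gamma=3d$.

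In the fractional regime $\gamma<4$, $d\ge2$, the fundamental solution is of exact order $t^{-d/\alpha}$ near the diagonal, at bounded velocities. However, Theorem 2(ii) shows that the exponent in Theorem 3(ii) cannot be replaced by $\alpha$, nor by any positive number independent of $\Lambda$. Hence there is no analogue of the two-sided bounds known for stable-like operators [7].

Our last result identifies the asymptotic profile when the medium has a mean. We denote by $\kappa>0$ the fractional diffusion coefficient for $A=\mathrm{Id}$, recalled in Section 7.

**Theorem 4.** *Let $0<\gamma<4$. Assume that $\sup_{t,x}|A(t,x,v)-A_\infty(x)|\to0$ as $|v|\to\infty$, and that $A_\infty(\cdot/\varepsilon)$ converges weakly-$*$ in $L^\infty$ to a constant matrix $\bar a\,\mathrm{Id}$ as $\varepsilon\to0$. Let $G_t$ be the kernel of $\exp\big(-t\,\kappa\,\bar a^{1-\alpha}(-\Delta)^{\alpha/2}\big)$. Then for every $f^{\rm in}\in L^1$,*
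$$\lim_{t\to\infty}\Big\|f(t)-\Big(\iint f^{\rm in}\Big)\,G_t(x)\,F(v)\Big\|_{L^1(dx\,dv)}=0.$$

This applies to $A=a(x)\,\mathrm{Id}$ if $a$ is periodic, and almost surely if $a$ is stationary ergodic. Only the arithmetic mean of $a$ appears: there is no cell problem.

Let us explain the exponents at a formal level. A particle of speed $V\gg1$ keeps this speed for a time $V^2$ and travels a distance $V^3$. At equilibrium, such flights start at rate $V^{-\gamma-2}$. This accounts for $\alpha$ and for the shape of $Q_R$. Particles which have been in flight since time $0$ lie in the set $\{|v|\sim t^{1/2},\ |x|\lesssim t^{3/2}\}$, whose measure for $F\,dx\,dv$ is $t^{(3d-\gamma)/2}$. The maximum principle bounds their contribution to $\|f\|^2_{L^2(dx\,d\mu)}$ by this measure, and mass conservation bounds it by the inverse. A rough medium can almost attain the smaller of these two bounds.

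We end with a review of related work. The $L^2$ approach to hypocoercivity [9] was adapted to the whole space in [2] and to fat tails in [1]. For our operator with $A=\mathrm{Id}$, $d\ge2$ and $\gamma\ne4$, the exponent in [1] is $\min\{d/\alpha,k/2\}$, for data with a weighted $L^2$ moment of order $k<\gamma$. Fractional diffusion limits were derived in [19, 18] for scattering operators, and in [17, 10, 3] for (1) with $A=\mathrm{Id}$. Herda, Pegon and Tristani [16] prove $L^2$ decay for position-dependent scattering and Lévy–Fokker–Planck operators which, unlike ours, have a spectral gap. Cañizo, Mischler and Tassi [6] obtain self-similar asymptotics for operators whose solutions have explicit representations, and raise the question of structural assumptions. With a linear friction force, Gaddy proves Gaussian upper bounds [11], and large scale regularity in periodic media [12].

The local theory of kinetic equations with measurable coefficients is developed in [22, 23, 13, 14, 15]. It describes a single flight, whereas $Q_R$ contains an unbounded number of them. The De Giorgi–Nash theory of nonlocal equations, as in [4], assumes pointwise bounds on a jump kernel, and these are not available here.

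We borrow three ideas: Poincaré inequalities proved along trajectories [15, 21, 8], the logarithmic transform of Moser and Kruzhkov (see [14]), and an iteration on shrinking strips from Caffarelli and Vasseur [5]. We do not treat the nonlocal collision operators of [1], and we do not know whether Theorem 2(i) is optimal for all $\gamma$ when $d=1$.

## 2. Outline of the method

### 2.1 Solutions and local estimates

We write $h=f/F$, $dm=F\,dx\,dv$ and $\nabla=\nabla_v$. Then $\|f\|_{L^2(dx\,d\mu)}=\|h\|_{L^2(m)}$, and (1) reads
$$\mathsf Yh=\mathcal Lh,\qquad\mathsf Y:=\partial_t+v\cdot\nabla_x,\qquad\mathcal Lh:=F^{-1}\nabla\cdot(FA\nabla h).$$
A *subsolution* is a function $u$, locally in $L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$, with $\mathsf Yu\le\mathcal Lu$ in the sense of distributions. Mollification in $(t,x)$ commutes with $\mathsf Y$. It justifies all the energy estimates below, as well as the chain rule
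$$\mathsf Y\Phi(u)\le\mathcal L\Phi(u)-\Phi''(u)\,A\nabla u\cdot\nabla u\tag{3}$$
for $\Phi$ convex and nondecreasing, with $\Phi'$ and $\Phi''$ bounded on the range of $u$. Monotonicity is not needed if $u$ is a solution. Pointwise bounds on discontinuous subsolutions are understood almost everywhere.

The Cauchy problem is standard. For data in $L^2(m)$, Lions' theorem gives a solution in $C_tL^2(m)$ with $\nabla h\in L^2(dt\,dm)$. It satisfies the energy identity and the comparison principle. Polynomial weights are propagated locally in time, and mass is conserved. The evolution extends to a contraction of $L^1(m)$. An *adjoint solution* solves $-\mathsf Yg=\mathcal Lg$, so that $\int hg\,dm$ is constant in time. The map $(t,v)\mapsto(-t,-v)$ turns it into a solution for another coefficient satisfying (H).

Let $\mathcal K_r(z_0):=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\}$. We use two results on the equation $\mathsf Yu=\nabla\cdot(A\nabla u)+B\cdot\nabla u$ with bounded $B$, see [15, Theorem 7 and Proposition 12]:

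- solutions satisfy interior Hölder estimates;
- nonnegative subsolutions satisfy $\sup_{\mathcal K_{1/2}(0)}u\lesssim\|u\|_{L^p(\mathcal K_1(0))}$ for $p=1,2$.

In our case $|B|\lesssim\langle v\rangle^{-1}$. Hence solutions are continuous and, by scaling and Galilean invariance, nonnegative subsolutions satisfy
$$u(z_0)^p\lesssim r^{-4d-2}\int_{\mathcal K_r(z_0)}u^p\qquad\text{for }0<r\le\langle v_0\rangle/2,\quad p=1,2.\tag{4}$$

We denote by $\bar u(t,x)$ the Lebesgue mean of $u$ over $v\in B_1$, and set
$$\mathcal D_V[u]:=\int_{B_V}|\nabla u|^2F\,dv,\qquad\Omega_R:=(-\tau(R),0]\times B_R,\qquad\Box_V(t,x):=(t-V^2,t]\times B_{V^3}(x).$$
We shall often use that $\tau(1)=1$ and
$$(R/r)^{2/3}\le\tau(R)/\tau(r)\le(R/r)^\alpha\qquad\text{for }1\le r\le R.\tag{5}$$

### 2.2 Key intermediate estimates

▷ *Fast particles slow down in any medium.* This is proved in Section 3.

**Proposition 5.** *There is $\vartheta\in(0,1]$ with the following property. Let $V\ge1$, and let $0\le u\le1$ be a subsolution in $\Box_V(t_0,x_0)\times B_V$ which vanishes for $|v|\le1/2$. Then $u\lesssim(W/V)^\vartheta$ on $\Box_W(t_0,x_0)\times B_W$, for $1\le W\le V$.*

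▷ *Dissipation in velocity controls oscillations in position.* This replaces the mode-by-mode estimate of [1], and is proved in Section 4.

**Proposition 6.** *Let $\ell\ge1$, $\Omega\subset\mathbb R^{1+d}$ and $\Omega^*:=\Omega+[-\tau(\ell),0]\times B_{14\ell}$. Let $u$ be a continuous subsolution in $\Omega^*\times B_{16\ell^{1/3}}$. There are $S\in(0,\tau(\ell)]$, probability densities $\pi_v$ with $\ell^{-d}\mathbf 1_{B_{2\ell}}\lesssim\pi_v\lesssim\ell^{-d}\mathbf 1_{B_{14\ell}}$, and a function $e\ge0$, such that on $\Omega\times B_1$*
$$u(t,x,v)\le\int\pi_v(y)\,\bar u(t-S,x+y)\,dy+e(t,x,v),\qquad\|e\|^2_{L^2(\Omega\times B_1)}\lesssim\tau(\ell)\iint_{\Omega^*}\mathcal D_{16\ell^{1/3}}[u].$$

▷ *Small energy implies a pointwise bound, and positivity spreads.* Both statements are proved in Section 5.

**Proposition 7.** *There is $\epsilon_0>0$ with the following property. Let $R\ge1$, and let $0\le u\le1$ be a continuous subsolution in $Q_R$ with*
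$$\iint_{\Omega_R}\Big(\frac1{\tau(R)}\int_{B_1}u^2\,dv+\mathcal D_{R^{1/3}}[u]\Big)\le\epsilon_0R^d.$$
*Then $u(0,0,v)\le1/2$ for $|v|\le1/2$.*

**Proposition 8.** *There are $\epsilon_1,c\in(0,1)$ with the following property. Let $r=\epsilon_1R\ge1$, and let $h\ge0$ be a solution in $Q_R$, continuous in $L^2_{\rm loc}$ up to time $-\tau(R)$. If $h(-\tau(R))\ge1$ on at least half of $B_r\times B_1$, for the Lebesgue measure, then $h\ge c$ in $Q_r$.*

### 2.3 Proof of Theorems 1 and 3

*Proof of Theorem 1.* Let $h$ be a nonconstant bounded solution in $Q_{2R}$, with $\epsilon_1R\ge1$. Normalize it so that its infimum is $0$ and its supremum is $2$. Proposition 8 applies either to $h$ or to $2-h$. Hence $\operatorname{osc}_{Q_{\epsilon_1R}}h\le(1-c/2)\operatorname{osc}_{Q_{2R}}h$, and we iterate. ∎

*Proof of Theorem 3.* (i) Let $R=\mathsf R(t/2)$ and $r=\epsilon_1R$. We may assume that $\mathfrak m:=\iint_{\mathcal B_r}f^{\rm in}>0$. Set
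$$E:=\{(x,v)\in B_r\times B_1:\ h(t/2,x,v)<\delta\,\mathfrak m\,r^{-d}\}.$$
Suppose that $E$ fills half of $B_r\times B_1$. By Proposition 8, the adjoint solution with $g(t/2)=\mathbf 1_E$ satisfies $g(0)\ge c$ on $\mathcal B_r$. Therefore
$$c\,\mathfrak m\le\int_Eh(t/2)\,dm\le\delta\,|B_1|\,\mathfrak m,$$
which is false for $\delta$ small. So $h(t/2)\ge\delta\,\mathfrak m\,r^{-d}$ on half of $B_r\times B_1$, and Proposition 8 on $[t/2,t]$ concludes.

(ii) Let $g$ be an adjoint solution whose final datum $0\le g(t)\le1$ vanishes on $\mathcal B_{K\mathsf R(t)}$. Extended by zero to later times, it is still an adjoint solution in that set. Theorem 1 with radii $2\mathsf R(t)$ and $K\mathsf R(t)$ gives $g(0)\lesssim K^{-\theta}$ on $\mathcal B_{\mathsf R(t)}$. The claim follows by duality. ∎

The same duality, with an arbitrary final datum $|g(t)|\le1$, gives
$$\|f(t)\|_{L^1}\lesssim\big(r/\mathsf R(t)\big)^\theta\|f^{\rm in}\|_{L^1}\quad\text{if }\iint f^{\rm in}=0,\ \ \operatorname{supp}f^{\rm in}\subset\mathcal B_r,\ \ 1\le r\le\mathsf R(t).\tag{6}$$

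## 3. Estimates at large velocities

### 3.1 A Hardy–Poincaré inequality and a flux estimate

Regard $F$ as a function of $|v|$. On $B_V$, define $\Sigma_V(v):=\int_{|v|}^VrF(r)\,dr$ and $\mathsf s_V:=(\Sigma_V/F)^2$.

**Lemma 9.** *Let $V\ge1$, let $g\in H^1(B_V)$, and let $\omega\ge0$ be bounded, radial and nonincreasing. Then*
$$\int_{B_V}|g-\bar g|^2\langle v\rangle^{-2}F\,dv\lesssim\mathcal D_V[g],\tag{7}$$
$$\Big|\int_{B_V}g\,v\,\omega F\,dv\Big|\le\int_{B_V}\omega\,\sqrt{\mathsf s_V}\,|\nabla g|\,F\,dv.\tag{8}$$
*Moreover $\mathsf s_V\le2V^6\langle v\rangle^{-2}$, and $\int_{B_V}\mathsf s_VF\,dv\lesssim R^2/\tau(R)$ if $R\ge1$ and $V\le2R^{1/3}$.*

*Proof.* If $G(1)=0$, an integration by parts and the Cauchy–Schwarz inequality give
$$\int_1^VG^2r^{-3-\gamma}\,dr\lesssim\int_1^V(G')^2r^{-1-\gamma}\,dr.$$
Applying this along rays, together with the Poincaré and trace inequalities in $B_1$, we obtain (7).

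Next, $v\,\omega F=-\nabla\Sigma$ with $\Sigma:=\int_{|v|}^Vr\,\omega F\,dr\le\omega\,\Sigma_V$. An integration by parts gives (8).

Since $F$ is decreasing, $\Sigma_V\le V^2F$, which is the pointwise bound. If $d+\gamma>2$, then $\mathsf s_V\lesssim\langle v\rangle^4$, and $\int_{B_V}\langle v\rangle^4F\lesssim R^2/\tau(R)$ in each of the cases $\gamma<4$, $\gamma=4$, $\gamma>4$. Otherwise $d=1$ and $\gamma\le1$. Then $\Sigma_V\le V\langle v\rangle F$, and the integral is $\lesssim V^{4-\gamma}$. ∎

### 3.2 Proof of Proposition 5

**• Step 1: one scale.** Let $z=(t,x,v)$ and $W=\langle v\rangle$. Assume that $0\le u\le1$ is a subsolution in $\Box_{4W}(t,x)\times B_{4W}$ which vanishes at velocities in $B_{1/2}$. We claim that $u(z)\le q$, for a constant $q<1$.

For $M\ge1$ and $\delta=e^{-M}$, set
$$w:=-\log\big(1-(1-\delta)u\big)\in[0,M],\qquad G:=w-1+e^{-w}.$$
Both are convex nondecreasing functions of $u$. We have $0\le G\le\min\{M,w^2\}$ and $|\nabla G|\le|\nabla w|$, and (3) gives
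$$\mathsf YG\le\mathcal LG-A\nabla w\cdot\nabla w.$$
Let $\eta$ be a cut-off in time and position between $\Box_W(t,x)$ and $\Box_{2W}(t,x)$. Let $\chi$ be a radial nonincreasing cut-off in velocity between $B_{2W}$ and $B_{3W}$. On the support of $\chi$ we have $|\mathsf Y\eta|\lesssim W^{-2}$. Testing with $\eta^N\chi^2F$, where $N=1+\gamma/2$, we get
$$\int\eta^N\chi^2|\nabla w|^2\,dm\,dt\lesssim W^{-2-\gamma}|\Box_W|+W^{-2}\int\eta^{N-1}\chi^2G\,dm\,dt.$$

The function $\chi^2$ is a superposition of indicators of balls containing $B_1$, and $w$ vanishes on $B_{1/2}$. By (7), the left-hand side therefore controls
$$Z:=\int\eta^N\chi^2w^2\langle v'\rangle^{-2}\,dm\,dt,$$
where $v'$ is the velocity of integration. We split the last term of the previous inequality in two.

- Where $\langle v'\rangle^2\le\epsilon\,\eta W^2$, we use $G\le w^2$. This part is at most $\epsilon Z$, and it is absorbed for a fixed small $\epsilon$.
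- The remaining velocities have $F$-measure $\lesssim(\eta W^2)^{-\gamma/2}$, and there we use $G\le M$.

Hence $Z\lesssim M\,W^{-2-\gamma}|\Box_W|$. Now (4) with $r=W/2$ gives $w(z)^2\lesssim M$. For $M$ large we obtain $w(z)\le M/2$, that is, $u(z)\le q:=1/(1+\sqrt\delta)$.

**• Step 2: iteration.** Let $m(V')$ be the supremum of $u$ on $\Box_{V'}(t_0,x_0)\times B_{V'}$, for $V'\le V$. If $V'\ge8$, Step 1 applies to $u/m(V')$ at each point of $\Box_{V'/8}(t_0,x_0)\times B_{V'/8}$, because $4\langle v\rangle\le V'/\sqrt2$ there. So $m(V'/8)\le q\,m(V')$, which proves the result. ∎

## 4. A hypocoercivity estimate in physical space

In this section we prove Proposition 6. The idea is to follow $u$ backwards in time along a test function which starts as a Dirac mass and spreads over a distance $\ell$. Let $\mathsf D:=\iint_{\Omega^*}\mathcal D_{16\ell^{1/3}}[u]$.

**• Step 1: the test function.** Let $V\in[1,\ell^{1/3}]$ be a speed to be chosen, and set
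$$S:=\ell/V\ge V^2,\qquad\sigma(s):=(s^{-1}+V^{-2})^{-1/2}.$$
The function $\sigma$ is increasing and concave, and
$$2^{-1/2}\min\{\sqrt s,V\}\le\sigma\le\min\{\sqrt s,V\},\qquad\sigma\dot\sigma\le\tfrac12,\qquad\sigma^3|\ddot\sigma|\le2.$$
Let $\varphi\in C_c^\infty(B_1)$ be an even probability density and $\varphi_r=r^{-d}\varphi(\cdot/r)$. For $(t,x,v)\in\Omega\times B_1$, $\omega\in B_{12}$ and $0<s\le S$, define
$$X(s):=x-sv-\omega\int_0^s\sigma,\qquad U(s,y):=-\dot X-3\,\frac{\dot\sigma}\sigma\,(y-X),$$
$$n(s,y):=\varphi_{\sigma^3}(y-X),\qquad\phi(s,y,v'):=n(s,y)\,\varphi_\sigma(v'-U).$$
On the support of $\phi$ we have $|y-x|<14\ell$ and $|v'-v|<15\sigma$.

Let $D:=-\partial_s+v'\cdot\nabla_y$. Since $\partial_sn=\nabla_y\cdot(nU)$, we have
$$\int D\phi\,dv'=0.\tag{9}$$
Write $\phi=\sigma^{-4d}\varphi(a)\varphi(b)$, with $a=(y-X)/\sigma^3$ and $b=(v'-v)/\sigma-\omega+3\sigma\dot\sigma a$. The bounds on $\sigma$ give $|Da|+|Db|\lesssim\sigma^{-2}$ on the support. Hence
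$$|D\phi|\lesssim\sigma^{-4d-2},\qquad|\nabla_{v'}\phi|\lesssim\sigma^{-4d-1}.$$

Let $I(s):=\iint u(t-s,y,v')\,\phi\,dy\,dv'$, so that $I(0^+)=u(t,x,v)$. We test the inequality $\mathsf Yu\le\nabla\cdot(A\nabla u)+B\cdot\nabla u$ with $\phi$. The term $\int u\,D\phi\,dv'$ is estimated using (9) and the $L^1$ Poincaré inequality in $B_{15\sigma}(v)$. We obtain
$$-I'(s)\lesssim J(s):=\sigma^{-4d}\int_{B_{\sigma^3}(X)}\int_{B_{15\sigma}(v)}\big(\sigma^{-1}+\langle v'\rangle^{-1}\big)\,|\nabla u|(t-s,y,v')\,dv'\,dy.$$

**• Step 2: the error.** Norms are taken in $L^2(\Omega\times B_1)$. Note that $X(s)-x$ does not depend on $(t,x)$. For $s\le1$, Jensen's inequality gives $\|J(s)\|\lesssim s^{-1/2}\mathsf D^{1/2}$.

For $s\ge1$, we have $|v'|\le17\sigma$. Since $2d-2+\gamma/2>0$,
$$\int_{B_{17\sigma}}\langle v'\rangle^{-2}\Big(\frac\sigma{\langle v'\rangle}\Big)^{\gamma/2}F^{-1}\,dv'\lesssim\sigma^{2d-2+\gamma}.$$
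The Cauchy–Schwarz inequality then gives $\|J(s)\|\lesssim\sigma^{\gamma/2-1}\mathsf D(\sigma)^{1/2}$, where
$$\mathsf D(\sigma):=\iint_{\Omega^*}\int_{B_{17\sigma}\cap B_{16\ell^{1/3}}}\Big(\frac{\langle v'\rangle}\sigma\Big)^{\gamma/2}|\nabla u|^2F\,dv'\lesssim\mathsf D.$$
At $s=S$, inequality (7) gives
$$\Big\|I(S)-\int n(S,y)\,\bar u(t-S,y)\,dy\Big\|^2\lesssim V^{2+\gamma}\mathsf D.$$
We integrate $\|J\|$ over $(0,V^2)$ and over $(V^2,S)$, and find
$$u(t,x,v)\le\int n(S,y)\,\bar u(t-S,y)\,dy+e_\omega,\qquad\|e_\omega\|^2\lesssim V^{2+\gamma}\,\mathsf D+\ell^2V^{\gamma-4}\,\mathsf D(V).$$

**• Step 3: choice of the speed.** If $\gamma<4$, take $V=\ell^{1/3}$. If $\gamma>4$, take $V=1$. If $\gamma=4$, observe that $\sum_{j\ge0}\mathsf D(2^j)\lesssim\mathsf D$, and take $V=2^j\le\ell^{1/6}$ such that $\mathsf D(V)\lesssim\mathsf D/(1+\log\ell)$. In each case $S\le\tau(\ell)$ and $\|e_\omega\|^2\lesssim\tau(\ell)\,\mathsf D$.

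Finally we average over $\omega\in B_{12}$. By concavity, $L:=\int_0^S\sigma$ lies in $[\ell/3,\ell]$. The displacement $y-x$ is the sum of a uniform variable in $B_{12L}$ and of an independent variable bounded by $S+\sigma(S)^3\le2\ell$. Its density $\pi_v$ has the required bounds. ∎

## 5. Pointwise estimates

### 5.1 Proof of Proposition 7

An explicit cut-off in velocity costs as much as the dissipation, so the usual De Giorgi iteration does not close. We cut off instead with a solution of the equation, which Proposition 5 shows to be small.

**• Step 1: the induction.** Let $T=\tau(R)$ and $U_j:=(-2^{-j}T,0]\times B_{2^{-j}R}$. Set
$$P:=5+2\gamma,\qquad q:=3P,\qquad N:=q(d+2)+2,\qquad\nu:=\frac\vartheta{4N}.$$
For a small $\lambda_0>0$, and with $k_0=0$, define
$$\lambda_{n+1}:=\lambda_n^{1+\nu},\qquad V_n:=\lambda_nR^{1/3},\qquad\Delta_n:=\lambda_n^{\nu\vartheta/2},\qquad k_{n+1}:=k_n+3\Delta_n,\qquad u_n:=(u-k_n)_+.$$
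For any $C,a>0$, the sum $\sum_nC^n\lambda_n^a$ tends to $0$ with $\lambda_0$. All smallness requirements below follow from this fact, and $\lambda_0$ does not depend on $R$.

Consider the following property: there is a function $g_n\ge u_n$ on $U_{3n}\times B_{\max\{V_n,1\}}$ such that
$$\iint_{U_{3n}}\mathcal D_{V_n}[g_n]\le\lambda_n^NR^d,\qquad\iint_{U_{3n}}\int_{B_1}g_n^2\,dv\le\lambda_n^{N+P}\,TR^d.\tag{10}$$
It holds for $n=0$, with $g_0=u$ and $\epsilon_0=\lambda_0^{N+P}$. We show below that it passes from $n$ to $n+1$ as long as $\lambda_n^qR\ge1$.

This is enough. At the first $n$ with $\lambda_n^qR<1$, we have $\lambda_n^NTR^d\le\lambda_n^NR^{d+2}\le\lambda_n^2$. For $|v|\le1/2$, estimate (4) with $r=8^{-n}/4$ then gives
$$u(0,0,v)\le k_n+C^{n+1}\lambda_n\le\tfrac12.$$

Assume now that (10) holds and $\ell:=\lambda_n^qR\ge1$. We drop the index $n$ from $\lambda$, $V$ and $\Delta$, and set $W:=\lambda V\ge16\,\ell^{1/3}$. On $B_V$, consider the weight
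$$\varpi:=\frac1T+\frac{\mathsf s_V}{R^2}+\lambda^\vartheta\langle v\rangle^{-2}\mathbf 1_{|v|\ge W/2}.$$
By Lemma 9 and (5),
$$\varpi\lesssim\lambda^\vartheta\langle v\rangle^{-2},\qquad T\int_{B_V}\varpi F\,dv\lesssim1+TW^{-2-\gamma}\lesssim\lambda^{1-P}.$$
Since $u_n^2\le2|g_n-\bar g_n|^2+2\bar g_n^2$, inequalities (7) and (10) give
$$\mathcal I:=\iint_{U_{3n}}\int_{B_V}u_n^2\,\varpi F\,dv\lesssim\lambda^{N+\vartheta}R^d.\tag{11}$$

**• Step 2: the barrier.** Extend $A$ by $\mathrm{Id}$ outside $Q_R$. Take $\chi\in C_c^\infty(\mathbb R^{1+d};[0,1])$ equal to $1$ on $\Omega_R$. Let $b$ solve
$$\mathsf Yb=\mathcal Lb\ \text{ in }\mathbb R^{1+d}\times\{1<|v|<V\},\qquad b=0\ \text{ on }|v|=1,\qquad b=\chi\ \text{ on }|v|=V.$$
A solution in $L^2_{t,x}H^1_v$ exists by Lions' theorem, coercivity being provided by the Poincaré inequality in $v$. Testing with $(b-1)_+$ and $b_-$ shows that $0\le b\le1$.

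Extended by zero to $|v|\le1$, the function $b$ is a subsolution, as the limit of $(b-\epsilon)_+$. Proposition 5 gives the first of the bounds
$$b\lesssim\Big(\frac{\langle v\rangle}V\Big)^\vartheta,\qquad\frac1{|\Box_W|}\iint_{\Box_W(t,x)}\int_{W<|v|<2W}|\nabla b|\,dv\lesssim\lambda^\vartheta W^{d-1}\quad\text{for all }(t,x).\tag{12}$$
The second follows from the first by the Caccioppoli inequality in $\{W/2<|v|<4W\}$.

**• Step 3: the energy estimate.** Let $\eta(v)\in[0,1]$ vanish on $B_W$ and equal $1$ outside $B_{2W}$, with $|\nabla\eta|\lesssim1/W$. Let $\Psi(t,x)\in[0,1]$ vanish on $U_{3n+2}$ and equal $1$ on $U_{3n}\setminus U_{3n+1}$, with $T|\partial_t\Psi|+R|\nabla_x\Psi|\lesssim8^n$. On $U_{3n}\times B_V$, define
$$g:=(u_n-\Delta-\Psi-\eta\,b)_+.$$
This function vanishes outside $U_{3n+1}\times B_V$ and on $|v|=V$. It satisfies $\mathbf 1_{g>0}\le u_n^2/\Delta^2$ and $g\le u_n^2/\Delta$. Since
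$$(\mathsf Y-\mathcal L)(\eta b)=-A\nabla b\cdot\nabla\eta-F^{-1}\nabla\cdot(F\,b\,A\nabla\eta),$$
testing with $gF$ gives
$$\sup_t\int g^2dm+\iint\mathcal D_V[g]\lesssim\int g\,|\partial_t\Psi|+\iint|\nabla_x\Psi|\,\Big|\int_{B_V}g\,vF\,dv\Big|+\int b\,|\nabla\eta|\,|\nabla g|+\int g\,|\nabla b|\,|\nabla\eta|.$$
The first, third and fourth terms on the right are integrated with respect to $dm\,dt$.

The first term is $\lesssim8^n\Delta^{-1}\mathcal I$. We use (8) in the second term and the bound $b\lesssim\lambda^\vartheta$ in the third. By Young's inequality, both are bounded by a small multiple of $\iint\mathcal D_V[g]$ plus $C\,64^n\Delta^{-2}\mathcal I$.

For the fourth term, let $(t,x)\in U_{3n+1}$ and $W<|v|<2W$. Then $\Box_W(t,x)\subset U_{3n}$, and (4) with $r=W/2$ gives
$$g(t,x,v)\lesssim\frac{\Delta^{-1}W^{-d}}{|\Box_W|}\iint_{\Box_W(t,x)}\int_{W/2<|v'|<3W}u_n^2\,dv'.$$
By Fubini's theorem and (12), this term is $\lesssim\Delta^{-1}\mathcal I$. Using (11) and $N\nu=\vartheta/4$, we conclude that
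$$\sup_t\int g^2dm+\iint\mathcal D_V[g]\le C\,64^n\lambda^{N+\vartheta-\nu\vartheta}R^d\le\lambda_{n+1}^NR^d.\tag{13}$$

**• Step 4: closing the induction.** Let $g_{n+1}:=(g-\Delta)_+$. On $U_{3n+2}\times B_{V_{n+1}}$ we have $\Psi=0$ and $b\le C\lambda^{\nu\vartheta}\le\Delta$. Hence $g_{n+1}\ge u_{n+1}$ there. The first inequality in (10) follows from (13).

On $U_{3n+2}\times B_W$, the function $g$ coincides with the continuous subsolution $(u_n-\Delta)_+$. We apply Proposition 6 to it with $\Omega=U_{3n+3}$. This is allowed because $\tau(\ell)\le\lambda^{2P}T$, so that $\Omega^*\subset U_{3n+2}$. By (13), the averaged term is at most
$$C\ell^{-d/2}\sup_t\|g\|_{L^2(m)}\le C\lambda^{(N-qd)/2}\le\Delta.$$
Therefore $g_{n+1}\le e$ on $U_{3n+3}\times B_1$, and
$$\|e\|^2\le C\lambda^{2P}\lambda_{n+1}^N\,TR^d\le\lambda_{n+1}^{N+P}\,TR^d.$$
This is the second inequality in (10). ∎

### 5.2 Proof of Proposition 8

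We first fix the geometry. By Proposition 5, there is $C_1$ such that its conclusion with $V=C_1r^{1/3}$ and $W=r^{1/3}$ reads $u\le1/2$. By (5), there is $C_2\ge1$ such that, with $r'=C_2r$, we have $\Box_V(t,x)\subset\Omega_{r'}$ for all $(t,x)\in\Omega_r$. Let $\ell=4r'$, so that $\Omega_{r'}+\Omega_{r'}\subset\Omega_\ell$. We fix $\epsilon_1$ so small that $\Omega_\ell^*\times B_{16\ell^{1/3}}\subset Q_{R/16}$. From now on $r$, $r'$, $\ell$ and $R$ are comparable.

**• Step 1: a logarithmic estimate.** Let $M\ge1$, $\delta=e^{-M}$ and $w:=(-\log(h+\delta))_+\in[0,M]$. By (3) and approximation,
$$\mathsf Yw\le\mathcal Lw-A\nabla w\cdot\nabla w.$$
For $1\le\rho\le R/16$, let $\chi_\rho=\chi_1(x)\chi_2(v)$. Here $\chi_1$ is a cut-off between $B_\rho$ and $B_{2\rho}$, and $\chi_2$ is a radial nonincreasing cut-off between $B_{\rho^{1/3}}$ and $B_{2\rho^{1/3}}$. We test with $\chi_\rho^2F$, apply (8) with $\omega=\chi_2^2$ to the transport term, and use Young's inequality. This gives
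$$\frac d{dt}\int w\chi_\rho^2\,dm+c\int\chi_\rho^2|\nabla w|^2dm\lesssim\rho^d\Big(\rho^{-\frac{\gamma+2}3}+\rho^{-2}\int\mathsf s_{2\rho^{1/3}}F\,dv\Big)\lesssim\frac{\rho^d}{\tau(\rho)}.$$
With $\rho=R/16$ we get
$$\int_{Q_{R/16}}|\nabla w|^2\,dm\,dt\lesssim MR^d.\tag{14}$$
Initially $w=0$ on half of $B_r\times B_1$. With $\rho=r$ we thus get, at all times,
$$\int(M-w(t))\,\chi_r^2\,dm\ge(cM-C)\,r^d.$$
By (7), $\int_{B_{2r^{1/3}}}|w-\bar w|F\,dv\lesssim r^{1/3}\mathcal D_{2r^{1/3}}[w]^{1/2}$. Together with (14), this yields, for $t>-\tau(R/16)$,
$$r^{-d}\int_{B_{2r}}(M-\bar w(t,x))\,dx\ge cM-C-e_1(t),\qquad\int e_1^2\,dt\lesssim r^{2/3}M\le\tau(\ell)M.\tag{15}$$

**• Step 2: bounded velocities.** Apply Proposition 6 to $w$ with $\Omega=\Omega_\ell$. For $x\in B_\ell$, we have $\pi_v(y)\gtrsim r^{-d}$ whenever $x+y\in B_{2r}$. Since $M-\bar w\ge0$, estimates (14) and (15) give $c_1\in(0,1/2)$ such that
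$$w\le(1-2c_1)M+e_2\ \text{ on }\Omega_\ell\times B_1,\qquad\|e_2\|^2_{L^2(\Omega_\ell\times B_1)}\lesssim M\,\tau(R)R^d.$$
Consider the subsolution
$$u:=\frac{(w-(1-2c_1)M)_+}{2c_1M}\in[0,1].$$
On every translate of $Q_{r'}$ by a point of $\Omega_{r'}$, the integral in Proposition 7 is $\lesssim(r')^d/M$. Fix $M$ large. Then $u\le1/2$ on $\Omega_{r'}\times B_{1/2}$, which means that $h\ge2c:=\delta^{1-c_1}-\delta>0$ there.

**• Step 3: large velocities.** The subsolution $(1-h/(2c))_+$ is bounded by $1$ and vanishes on $\Omega_{r'}\times B_{1/2}$. By Proposition 5 and the choice of $C_1$, it is at most $1/2$ in $Q_r$. ∎

## 6. Decay rates

### 6.1 Proof of Theorem 2(i)

By linearity, translation in $x$ and density, we may assume that $f^{\rm in}\ge0$ is bounded, has mass $1$ and is supported in $B_1\times B_{V_0}$. Constants may now depend on $V_0$. Fix $T\ge2$. The function $y(t):=\|h(t)\|^2_{L^2(m)}$ is nonincreasing.

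**• Step 1: localization.** The function $\psi:=\big(1+T^{-3}(|x|^2+|v|^6)\big)^{1/6}$ satisfies $|\nabla\psi|^2+|v\cdot\nabla_x\psi|\lesssim1/T$. By the energy estimate, an adjoint solution $g$ therefore satisfies
$$\|e^{-\psi}g(s)\|_{L^2(m)}\lesssim\|e^{-\psi}g(t)\|_{L^2(m)}\qquad\text{for }0\le s\le t\le T.$$
If $t\ge1$, estimate (4) bounds $|g(0)|$ on the support of $f^{\rm in}$ by the same quantity. By duality,
$$\int h(t)^2e^{2\psi}\,dm\lesssim1\qquad\text{for }1\le t\le T.\tag{16}$$
With $T=2$, estimates (16) and (4) show that $h(2)\lesssim1$. By the maximum principle, $h\lesssim1$ for $t\ge2$.

**• Step 2: fast particles.** Let $\epsilon\in(0,1/4)$, $\epsilon^{-2}\le t\le T$, $V:=\epsilon\sqrt t$ and $L:=\sqrt T\,(1+d\log T)$. Let
$$\mathfrak m:=\sup_{s\le T}\iint_{|v|\ge V/2}f(s)\le1.$$
For $s\in[t/2,t]$ and $|v|\ge V$, estimate (4) with $p=1$ and $r=V/2$ gives $f(s,x,v)\lesssim\mathfrak mV^{-4d}$. Inside $\mathcal B_{L^3}$ we use either this bound or $h\lesssim1$. Outside we use (16). We obtain
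$$\int_{|v|\ge V}h(s)^2dm\lesssim T^{-2d}+\min\big\{\mathfrak m^2L^{d+\gamma}V^{-4d},\ L^{3d}V^{-\gamma}\big\}\le C_\epsilon\,(T/t)^N\mathcal E(T),\tag{17}$$
with $N\ge3d/2$ depending only on $d$ and $\gamma$.

If $A=a(t,x)\,\mathrm{Id}$, take $k=2+\gamma/2$. As in [1],
$$\mathcal L\langle v\rangle^k=a\,k\,\big((d+\gamma+2-k)\langle v\rangle^{k-4}-(\gamma+2-k)\langle v\rangle^{k-2}\big)\le C.$$
Hence $\mathfrak m\lesssim TV^{-k}$. The first term of the minimum is then at most $C_\epsilon(T/t)^NT^{-3d/2}(\log T)^{d+\gamma}$. Since $\alpha>2/3$, estimate (17) holds in this case with $\mathsf R(T)^{-d}$ in place of $\mathcal E(T)$.

**• Step 3: a Nash argument.** By (7),
$$\int_{B_V}h^2F\,dv\lesssim\int_{B_1}h^2\,dv+V^2\,\mathcal D_V[h].$$
Apply Proposition 6 with $\Omega=(t/2,t]\times\mathbb R^d$ and $\tau(\ell)=V^2$. Since $\|\bar h\|_{L^1_x}\lesssim1$, the squared $L^2_x$ norm of the averaged term is $\lesssim\ell^{-d}$. The total dissipation on $(t/4,t)$ is $\lesssim y(t/4)$. Therefore
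$$\int_{t/2}^t\int_{|v|<V}h^2\,dm\,ds\lesssim t\,\ell^{-d}+\epsilon^2\,t\,y(t/4).$$
By (5), $\ell^{-d}\le(T/V^2)^{3d/2}\,\mathsf R(T)^{-d}$. With (17), we arrive at
$$y(t)\le C_1\epsilon^2\,y(t/4)+C_\epsilon\,(T/t)^N\mathcal E(T),$$
where $C_1$ does not depend on $\epsilon$.

Choose $\epsilon$ with $C_1\epsilon^2\le4^{-N-1}$. Iterate along $t=4^{-j}T$ as long as $t\ge\epsilon^{-2}$, and use (16) at the end. This gives $y(T)\lesssim T^{-N}+\mathcal E(T)\lesssim\mathcal E(T)$.

The same bound holds for the adjoint equation. Its dual form reads
$$\sup_{x,\,|v|\le V_0}|h(2T)|\lesssim\mathcal E(T)^{1/2}\,y(T)^{1/2},$$
which is the pointwise estimate. ∎

### 6.2 Proof of Theorem 2(ii)

We build a medium which keeps accelerating a packet of particles. Let $\mathbf e$ be a unit vector, and set
$$E_K:=B_{K^3}\times B_K(3K\mathbf e),\qquad F_\delta(v):=c_\gamma(\delta^2+|v|^2)^{-(d+\gamma)/2}.$$
If $h$ is a solution, then $h(W^2t,W^3x,Wv)$ solves an equation of the same form with $F$ replaced by $F_{1/W}$.

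**Lemma 10.** *Let $d\ge2$. There is $c_0=c_0(d,\gamma)\in(0,1)$ with the following property. For every $K\ge10$, there are $T_1>0$ and a function $a(t,x,v)$, bounded between two positive constants, such that the following holds for all $\delta\in(0,1]$. If $h\ge0$ solves the equation with equilibrium $F_\delta$ and $A=a\,\mathrm{Id}$, and $h(0)\ge1$ on $E_1$, then*
$$h(T_1)\ge\mathsf c:=c_0\min\{1,K^{\gamma-3d}\}\quad\text{on }E_K+(6K^3\mathbf e,0).$$

*Proof.* All comparison functions are constant in $v$ on $\{|v|\le1\}$. Elsewhere $F_\delta$ is smooth uniformly in $\delta$, so all choices below are independent of $\delta$.

**• Step 1: free flight.** Let $T=2K^3$. Let $\phi_0\in C_c^\infty(E_1;[0,1])$ be equal to $1$ on $B_{1/2}\times B_{3/4}(3\mathbf e)$. On $[0,T]$, take $a$ equal to a small constant $a_1$. Then $\phi_0(x-tv,v)-C_Ka_1t$ is a subsolution. Hence, for $a_1$ small,
$$h(T)\ge\phi-\mathsf c,\qquad\phi(x,v):=\phi_0(x-Tv,v).$$
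Let $x\in B_{K^3}(6K^3\mathbf e)$, that is, $|x/T-3\mathbf e|<1/2$. Then $\phi(x,\cdot)$ is supported in $B_{1/T}(x/T)$ and equals $1$ on $B_{1/(2T)}(x/T)$. In particular $\int\phi\,F_\delta\,dv\ge c\,K^{-3d}$, with $c=c(d,\gamma)$.

**• Step 2: a conducting wire.** Let $D$ be the union of $B_{1/T}$, of $B_{2K}(3K\mathbf e)$, and of an open cylinder of volume at most $K^{-3d}$ and radius less than $1/T$ around the segment $[0,3K\mathbf e]$. This is where $d\ge2$ is needed. The domain $D$ is connected and satisfies a Poincaré inequality. For $x$ as above, the set $D_x:=D+x/T$ satisfies
$$\int_{D_x}F_\delta\,dv\le C(K^{-3d}+K^{-\gamma}),\qquad C=C(d,\gamma).$$
We fix $c_0$ so that the $F_\delta$-mean of $\phi(x,\cdot)$ over $D_x$ is at least $8\mathsf c$.

Let $D^\rho$ be the $\rho$-neighbourhood of $D$. Let $a_0\in[\epsilon,1]$ be smooth, equal to $1$ on $D$ and to $\epsilon$ outside $D^\rho$. In the ball $O:=B_{10K}((10K+1)\mathbf e)$, solve for each $x\in\mathbb R^d$ the parabolic problem
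$$\partial_sg=F_\delta^{-1}\nabla\cdot\big(F_\delta\,a_0(v-x/T)\,\nabla g\big),\qquad g|_{\partial O}=0,\qquad g(0)=\phi(x,\cdot).$$
Then $0\le g\le1$ and, by the spectral theorem, $\int a_0|\nabla g(s)|^2F_\delta\le C/s$.

Return to $x\in B_{K^3}(6K^3\mathbf e)$. If $\zeta$ is a cut-off between $D_x^\rho$ and $D_x^{2\rho}$, then
$$\Big|\frac d{ds}\int g\,\zeta F_\delta\,dv\Big|\le C_{K,\rho}\sqrt{\epsilon/s}.$$
We choose $s_1$ large, then $\rho$ small, then $\epsilon$ small. For $s\in[s_1-1,s_1]$, the mean of $g(s)$ over $D_x$ is then at least $4\mathsf c$. By the Poincaré inequality, $g(s)$ is as close as we wish to this mean in $L^2(D_x)$. The local maximum principle for $(4\mathsf c-g)_+$ in $B_{3K/2}(3K\mathbf e)\subset D_x$, where the coefficient equals $1$, gives
$$g(s_1)\ge3\mathsf c\quad\text{on }B_K(3K\mathbf e).$$

**• Step 3: back to the kinetic equation.** By parabolic regularity, $|v\cdot\nabla_xg|\le C'$ on $[0,s_1]\times\mathbb R^d\times O$, for some constant $C'$. Take $a=N\,a_0(v-x/T)$ for $T<t\le T_1:=T+s_1/N$. With $g$ extended by zero outside $O$, the function
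$$g(N(t-T),x,v)-C'(t-T)-\mathsf c$$
is a subsolution, and it lies below $h$ at time $T$. The result follows for $N\ge C's_1/\mathsf c$. ∎

Let $f^{\rm in}=F\,\mathbf 1_{E_1}$. We apply Lemma 10 successively at the scales $W=1,K,K^2,\dots$, rescaling and translating $a$ accordingly. This defines a coefficient satisfying (H), with $\Lambda$ depending on $K$.

At time $t_n=T_1\sum_{j<n}K^{2j}\asymp K^{2n}$, we have $h\ge\mathsf c^n$ on a translate of $E_{K^n}$. For $n\ge1$ this set is contained in $\{|x|\ge5K^{3n}\}$, and its $m$-measure is comparable to $K^{n(3d-\gamma)}$. Hence
$$\|h(t_n)\|^2_{L^2(m)}\gtrsim c_0^{2n}\,K^{-n|3d-\gamma|}.$$
If $\gamma\le3d$, the mass carried by this set is $\gtrsim c_0^n$. Given the exponent $\epsilon$ of the statement, choose $K$ such that $c_0\ge K^{-\epsilon}$. Both claims follow, since the $L^2(m)$ norm is nonincreasing. ∎

## 7. Completion of the proofs: the asymptotic profile

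We now assume the hypotheses of Theorem 4. For $\rho^{\rm in}\in C_c^\infty(\mathbb R^d)$, let $h$ be the solution with initial datum $\rho^{\rm in}(\varepsilon x)$, and set $h_\varepsilon(t,x,v):=h(t/\varepsilon^\alpha,x/\varepsilon,v)$.

We use the following consequence of the main theorem of [3], applied to the Fokker–Planck operator (see also [17, 10]). If $A=\mathrm{Id}$, then $h_\varepsilon$ converges weakly to the solution of
$$\partial_t\rho+\kappa\,(-\Delta)^{\alpha/2}\rho=0,\qquad\rho(0)=\rho^{\rm in},$$
for some $\kappa=\kappa(d,\gamma)>0$. By the change of variables $(t,x)\mapsto(\bar at,\bar ax)$, the limit for $A=\bar a\,\mathrm{Id}$ is $G_t*\rho^{\rm in}$.

**Proposition 11.** *Under the assumptions of Theorem 4, $h_\varepsilon\to G_t*\rho^{\rm in}$ locally uniformly in $(0,\infty)\times\mathbb R^{2d}$.*

*Proof.* **• Step 1: compactness.** By (2), a subsequence of $h_\varepsilon$ converges locally uniformly to a function $\rho(t,x)$, which belongs to $L^\infty_tL^2_x$. Let $\delta=\varepsilon^{1/3}$ and $H_\varepsilon(t,x,p):=h_\varepsilon(t,x,p/\delta)$. With $A_\varepsilon$ the rescaled coefficient,
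$$F_\delta\,\big(\delta^\gamma\partial_tH_\varepsilon+p\cdot\nabla_xH_\varepsilon\big)=\nabla_p\cdot(F_\delta A_\varepsilon\nabla_pH_\varepsilon),\qquad\delta^\gamma F_\delta\,dp=F\,dv.\tag{18}$$
The energy identity and (7) give
$$\iiint\Big(|\nabla_pH_\varepsilon|^2+\frac{|H_\varepsilon-\bar h_\varepsilon|^2}{\delta^2+|p|^2}\Big)F_\delta\lesssim\|\rho^{\rm in}\|_{L^2}^2.\tag{19}$$
Along a further subsequence, $H_\varepsilon$ converges weakly-$*$ to $H=\rho+Z$, with $Z\in L^2_{t,x}(\mathcal H)$. Here $\mathcal H$ is the space of functions on $\mathbb R^d\setminus\{0\}$ with squared norm $\int(|\nabla_pZ|^2+|p|^{-2}Z^2)F_0\,dp$.

**• Step 2: the limit problem.** We test (18) with $\phi=\varphi(t,x)\chi(p)+\psi(t,x,p)$. All three functions are smooth and compactly supported, $\chi$ is radial and equal to $1$ near $0$, and $\psi$ vanishes near $p=0$. We claim that
$$\iint\rho\,\partial_t\varphi+\int\rho^{\rm in}\varphi(0)+\iiint F_0\,p\cdot(Z\chi\nabla_x\varphi+H\nabla_x\psi)=\bar a\iiint F_0\,\nabla_pZ\cdot\nabla_p\phi.\tag{20}$$

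The time derivative passes to the limit by dominated convergence in the variable $v$.

In the transport term containing $\varphi$, oddness allows us to replace $H_\varepsilon$ by $H_\varepsilon-\bar h_\varepsilon$. By (19), the region $|p|\le\eta$ contributes $O\big((\eta+\delta)^{2-\gamma/2}\big)$, which is small since $\gamma<4$. Elsewhere weak convergence suffices.

The collision term only involves a compact subset of $\{p\ne0\}$. There we may replace $A_\varepsilon$ by $A_\infty(x/\varepsilon)$, and then move the derivative from $H_\varepsilon$ onto $F_\delta\nabla_p\phi$. For each $t>0$, the functions $H_\varepsilon(t,\cdot,\cdot)$ are equicontinuous on this set, by the local Hölder estimate in the variables $(t/\delta^\gamma,x,p)$. We may therefore replace $A_\infty(x/\varepsilon)$ by its weak limit $\bar a\,\mathrm{Id}$. This proves (20).

**• Step 3: uniqueness.** Let $(\rho,Z)$ solve (20) with $\rho^{\rm in}=0$. Extend it by zero to negative times and mollify it in $(t,x)$. Let $\chi_L$ be a radial cut-off between $B_L$ and $B_{2L}$.

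The space $C_c^\infty(\mathbb R^d\setminus\{0\})$ is dense in $\mathcal H$, and $|p|^4F_0$ is locally integrable. So we may take $\phi=(\rho+Z)\chi_L^2$ in (20), up to any time $t$. The integrand of the transport term becomes $F_0\chi_L^2\,p\cdot\nabla_x(\rho Z+Z^2/2)$, whose integral vanishes. Hence
$$\tfrac12\|\rho(t)\|_{L^2}^2\le\bar a\int_{-\infty}^t\!\iint F_0\,(\rho+Z)^2|\nabla_p\chi_L|^2\lesssim\int_{-\infty}^t\!\iint_{|p|\ge L}F_0\,\frac{\rho^2+Z^2}{|p|^2}.$$
The right-hand side tends to $0$ as $L\to\infty$, so (20) determines $\rho$. Steps 1 and 2 apply in particular to $A=\bar a\,\mathrm{Id}$. Therefore $\rho=G_t*\rho^{\rm in}$. ∎

*Proof of Theorem 4.* By linearity and density, we may assume that $f^{\rm in}$ is a compactly supported probability density. Let $\rho^\eta\in C_c^\infty(B_\eta)$ be a probability density, with $\eta<1$. Let $\varepsilon=t^{-1/\alpha}$, and let $f^\eta$ be the solution with initial datum $\varepsilon^d\rho^\eta(\varepsilon x)F(v)$.

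As $t\to\infty$, both initial data have mass $1-o(1)$ in $\mathcal B_{\eta/\varepsilon}$. By (6) and the contraction property in $L^1$,
$$\limsup_{t\to\infty}\|f(t)-f^\eta(t)\|_{L^1}\lesssim\eta^\theta.$$
By Proposition 11, the probability densities $\varepsilon^{-d}f^\eta(t,x/\varepsilon,v)$ converge pointwise to $(G_1*\rho^\eta)(x)F(v)$. By Scheffé's lemma they converge in $L^1$. Since $G_t(x)=\varepsilon^dG_1(\varepsilon x)$, we obtain
$$\limsup_{t\to\infty}\|f(t)-G_tF\|_{L^1}\le C\eta^\theta+\|G_1*\rho^\eta-G_1\|_{L^1}.$$
Letting $\eta\to0$ completes the proof. ∎
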